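\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\sU}{\mathcal{U}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Rational points on singular cubic threefolds]{The Cassels--Swinnerton-Dyer conjecture for singular cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
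\subjclass[2020]{14G05, 11E76, 14J70, 14C25}
\keywords{Cubic forms, Cubic threefolds, Rational points, Zero-cycles}

\begin{abstract}
We prove that a singular cubic threefold over a field of characteristic $0$ has a rational point as soon as it has a point over an extension of degree prime to $3$. This is the conjecture of Cassels and Swinnerton-Dyer for such threefolds. We obtain the same conclusion in every dimension for cubic hypersurfaces whose singular locus has codimension at most $3$, and for cubic sevenfolds that are singular along three conjugate planes.
\end{abstract}
\maketitle

\section{Introduction and results}
Let $k$ be a field of characteristic $0$. Our subject is the existence of rational points on a \emph{cubic hypersurface} in $\PP^n$,
\[X\colon F(x_0,\ldots,x_n)=0.\]
A line cuts out a zero-cycle of degree $3$, so $X$ carries a zero-cycle of degree $1$ exactly when it has a point over an extension of degree prime to $3$. We then say that $X$ has \emph{index one}. The conjecture of Cassels and Swinnerton-Dyer, as formulated by Coray \cite{Coray76}, reads
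\begin{equation}\tag{CS}
\text{if $X$ has index one, then $X(k)\neq\emptyset$.}
\end{equation}
It is the cubic counterpart of Springer's theorem on quadratic forms \cite{Springer52}, and it is known in the following cases.
\begin{enumerate}
\item For $n\leq 2$ it is classical, see \cite[Proposition~2.3]{Coray76}.
\item Over $p$-adic fields it holds for all $n$, by Coray \cite{Coray76}.
\item For singular surfaces it was proved by Coray in 1976 \cite{Coray76,Coray76sing}.
\item For smooth surfaces, Coray \cite{Coray76} and Voisin \cite{Voisin} reduced it to points of degree $4$. That case was recently settled by Alexeev and Schreieder \cite{AS26}.
\end{enumerate}
For $n\geq4$ the conjecture is open. Ma \cite{Ma} lowers the degree of certain closed points on threefolds and fourfolds. Twists of complex cubic threefolds by finite groups are studied by Cheltsov, Tschinkel and Zhang \cite{CTZ}, in the language of equivariant unirationality.

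The arithmetic of singular cubic threefolds has mostly been investigated over number fields. If the singular points are finite in number, and that number is prime to $3$, then there is a rational point, by a result of Coray recalled in the introduction of \cite{SB12}. This leaves $3$, $6$ or $9$ singular points. The Hasse principle was proved for three conjugate singular points by Colliot-Th\'el\`ene and Salberger \cite{CTSal89}, and for six double points by Coray, Lewis, Shepherd-Barron and Swinnerton-Dyer \cite{CLSS99}. Together with (2), this gives (CS) for those threefolds over number fields, by an argument that is not available over other fields. Shepherd-Barron \cite{SB12} studied the case of nine nodes by means of universal torsors.

We prove (CS) for all singular cubic threefolds over all fields of characteristic $0$, which carries Coray's theorem (3) to the next dimension. We also treat the cubics of higher dimension whose general threefold section is singular. Smooth threefolds are not covered.

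Section~\ref{S:results} contains the precise statements. Section~\ref{S:basic} reduces the problem to three configurations of singular points, and Sections~\ref{S:three}--\ref{S:nine} deal with these in turn.

\section{Statement of results}\label{S:results}

We write $\Sing X$ for the locus where all partial derivatives of $F$ vanish. No assumption is made on the type of the singularities.

\begin{theorem}\label{T:threefold}
Let $X\subset\PP^4$ be a singular cubic threefold over a field $k$ of characteristic $0$. If $X$ has a point over an extension of degree prime to $3$, then $X(k)\neq\emptyset$.
\end{theorem}

This is the case $n=4$ of the following.

\begin{theorem}\label{T:main}
Let $X\subset\PP^n$ be a cubic hypersurface over $k$ with $n\geq4$ and $\dim\Sing X\geq n-4$. Then \textup{(CS)} holds for $X$.
\end{theorem}

\begin{cor}\label{C:ufd}
Statement \textup{(CS)} holds whenever $\kbar[x_0,\ldots,x_n]/(F)$ is not a unique factorization domain.
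\end{cor}

For instance, Theorem~\ref{T:main} covers all cubic fourfolds with non-isolated singularities. It also covers every form that over $\kbar$ is the determinant of a $3\times3$ matrix of linear forms, or is of the shape $l_1q_1+l_2q_2$ with $l_1,l_2$ linear.

In Section~\ref{S:three} we show that Springer's descent on the degree of a point applies to cubics with a suitable triple of singular subspaces. The equation of such a cubic has degree at most one in each of three conjugate blocks of variables. This allows us to interpolate over a cubic extension of $k$, and the resulting curves have small enough degree.

\begin{theorem}\label{T:triple}
Suppose that $\Sing X$ contains a Galois-stable triple of linear subspaces of dimension $a$, and that their span has codimension $b$ in $\PP^n$. If $a+b\leq2$, then \textup{(CS)} holds for $X$.
\end{theorem}

The extreme cases are three points in $\PP^4$, three lines in $\PP^6$ and three planes in $\PP^8$. The last two are not contained in Theorem~\ref{T:main}.

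Threefolds with six singular points are the subject of Section~\ref{S:six}. They satisfy a stronger statement.

\begin{prop}\label{P:six}
Let $Y\subset\PP^4$ be a cubic threefold whose singular locus consists of six points in general linear position. If $Y$ has index one, then every hyperplane defined over $k$ contains a point of $Y(k)$.
\end{prop}

Nine singular points require the most work. In Section~\ref{S:nine} we reduce this case to the following system of equations.

\begin{prop}\label{P:nine}
Let $L_1,L_2$ be cyclic cubic extensions of $k$ and let $c\in k^\times$. Then \textup{(CS)} holds for the cubic threefold in $\PP(L_1\oplus L_2)$ given by
\begin{equation}\label{E:nine}
\Tr_{L_1/k}(x)=\Tr_{L_2/k}(y),\qquad \Nm_{L_1/k}(x)=c\Nm_{L_2/k}(y).
\end{equation}
\end{prop}

For the proof we cover the threefold by cubic sevenfolds that are singular along three conjugate planes, and apply Theorem~\ref{T:triple} to these. Singular cubic sevenfolds already occur in Shepherd-Barron's description of the universal torsors \cite{SB12}, and similar covers of diagonal cubic surfaces occur in \cite{CTKS87}. We construct what we need directly. The main point is to show that one of the sevenfolds defined over $k$ again has index one.

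The hypothesis on the index cannot be omitted. Over $k=\CC((a))((b))((c))$, with $L_1=k(\sqrt[3]{a})$ and $L_2=k(\sqrt[3]{b})$, a comparison of valuations shows that neither \eqref{E:nine} nor the singular threefold $\Nm_{L_1/k}(x)+bu^3+cv^3=0$ has a rational point.

Apart from smooth threefolds, the first case that our descent does not reach is $(a,b)=(0,3)$.

\begin{question}
Does \textup{(CS)} hold for cubic fourfolds with three conjugate nodes?
\end{question}

\section{Some basic properties of cubics without rational points}\label{S:basic}

We write $\PP^n=\PP(V)$ for the space of lines in $V$. We call $X$ \emph{pointless} if $X(k)=\emptyset$. In that case every linear section of $X$ defined over $k$ is again a pointless cubic hypersurface.

We quote two theorems. The second one goes back to C.~Segre.

\begin{theorem}[{\cite[Theorem~1.2]{AS26}}]\label{T:AS}
A cubic form in four variables over a field has a nontrivial zero over that field if it has one over a finite extension of degree prime to $3$.
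\end{theorem}

\begin{theorem}[{\cite[Theorem~15(1)]{DL05}}]\label{T:Segre}
If a cubic threefold over $\kbar$ has at least nine isolated singular points, then its singular locus consists of nine or ten nodes.
\end{theorem}

\begin{lemma}\label{L:easy}
Let $n\geq3$. Each of the following conditions implies that $X(k)\neq\emptyset$.
\begin{enumerate}
\item[(a)] $X$ has a point over $k((s))$, or over a tower of quadratic extensions of $k$.
\item[(b)] $X$ has a closed point of degree $4$.
\item[(c)] $X$ is geometrically a cone.
\item[(d)] $\Sing X$ contains a geometrically integral curve of degree $3$ defined over $k$.
\item[(e)] $\Sing X$ contains a Galois-stable triple of linear subspaces that is not a single orbit, or is not linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a primitive zero over $k[[s]]$ reduces to a zero over $k$. The line through two conjugate quadratic points either lies in $X$ or has a rational third intersection point. For (b), the point lies in a $\PP^3$ defined over $k$, and Theorem~\ref{T:AS} applies. For (c), the vertex is a linear space defined over $k$.

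A line through two singular points lies in $X$. The secants of a curve as in (d) fill its linear span, so that span lies in $X$.

In (e), if the triple is not an orbit, then one member is defined over $k$. Otherwise one member is $\PP(U)$, where $U\subset V\otimes L$ is a subspace over a cubic extension $L$. Let $U_1,U_2,U_3\subset V\otimes\kbar$ be the conjugate subspaces. The $k$-linear map
\begin{equation}\label{E:trace}
\Tr_{L/k}\colon U\to V
\end{equation}
becomes the sum map $U_1\oplus U_2\oplus U_3\to V\otimes\kbar$ over $\kbar$. If the $U_i$ are dependent, then some nonzero $u\in U$ has conjugates with $u_1+u_2+u_3=0$. Their span is defined over $k$ and is generated by $u_1,u_2$, so it gives a point or a line in $X$.
\end{proof}

We say that $k$ is \emph{large} if, for every algebraic extension $K$ of $k$, the $K$-points are Zariski dense on each smooth irreducible $K$-variety that has a $K$-point. The field $k((s))$ is large by the implicit function theorem. By Lemma~\ref{L:easy}(a), we may therefore assume that $k$ is large when proving (CS). We write $R_{E/k}$ for Weil restriction.

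\begin{lemma}\label{L:dense}
Suppose that $k$ is large, and that $X$ is geometrically integral and not a cone. If $E/k$ is finite and $X(E)\neq\emptyset$, then $X(E)$ is Zariski dense in $R_{E/k}(X_E)$, and hence in $X_E$.
\end{lemma}
\begin{proof}
A singular $E$-point has multiplicity $2$, and projection from it shows that $X_E$ is rational. So in any case the smooth locus of $X_E$ has an $E$-point. Its Weil restriction is a smooth irreducible variety with a $k$-point.
\end{proof}

\begin{lemma}\label{L:surface}
A pointless cubic surface $S$ is smooth or has exactly three singular points.
\end{lemma}
\begin{proof}
A pointless singular plane cubic is a union of three distinct lines, since otherwise it has a distinguished point or line. If $\Sing S$ were infinite, this would apply to every plane section over $k$. By Bertini's theorem $S$ would be a union of three planes, and hence a cone. So $S$ is normal, and it is classical that it then has at most four singular points. Lemma~\ref{L:easy}(a,\,b) shows that every Galois orbit of these has length $3$.
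\end{proof}

The last part of the next proposition is essentially the result of Coray mentioned in the introduction. We include a proof.

\begin{prop}\label{P:delta}
Let $X$ be pointless, with $n\geq4$ and $\dim\Sing X\geq n-4$. Then $\dim\Sing X=n-4$. Let $\Sigma$ be the union of the components of that dimension and let $\delta=\deg\Sigma$. For a general $\PP^4\subset\PP^n$ defined over $k$, the threefold $Y=X\cap\PP^4$ has exactly $\delta$ singular points. Every Galois orbit of these has length divisible by $3$, and $\delta\in\{3,6,9\}$.
\end{prop}
\begin{proof}
By Bertini's theorem, $\Sing Y=\PP^4\cap\Sing X$. Lemma~\ref{L:surface}, applied to a general hyperplane section of $Y$, shows that $\Sing Y$ is finite, or has dimension $1$ with one-dimensional part of degree $3$. Such a curve is geometrically integral, or has a line over $k$ as a component, or consists of three lines. Three lines in $\PP^4$ are linearly dependent, so Lemma~\ref{L:easy} rules out each possibility. Hence $\Sing Y$ is finite and $\dim\Sing X=n-4$. Theorem~\ref{T:Segre} gives $1\leq\delta\leq10$.

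Suppose that $\Sing Y$ contains a closed point of degree $d$ prime to $3$. Write its residue field as $E=k(\theta)$, let $f$ be the minimal polynomial of $\theta$, and represent the point by $v\in E^5$. We also write $F$ for the equation of $Y$. Put $e=\lfloor4d/5\rfloor$. Since $5(e+1)>4d$, there is a nonzero $\phi\in k[t]^5$ of degree at most $e$ with $\phi(\theta)\in Ev$. We take one of least degree.

As $Y$ is pointless, $F(\phi)$ has degree exactly $3\deg\phi$. As $v$ is singular, $F(\phi)=f^2g$ with $g\in k[t]$. The degree of $g$ is prime to $3$ and at most $2d/5\leq4$, so $g$ has an irreducible factor $h$ of degree $1$, $2$ or $4$. If $h$ divided $\phi$, then $\deg h\leq e<d$, so $h\neq f$ and $\phi/h$ would contradict minimality. Thus $\phi\bmod h$ is a point of $Y$ over $k[t]/(h)$, which contradicts Lemma~\ref{L:easy}(a,\,b).
\end{proof}

In particular, such an $X$ is geometrically integral and not a cone, so Lemma~\ref{L:dense} applies to it when $k$ is large.

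\section{Descent along three conjugate linear spaces}\label{S:three}

We begin with the case $b=0$, where the argument follows the pattern of \cite{Springer52}.

\begin{prop}\label{P:trilinear}
Let $L/k$ be a cubic field extension and let $U$ be an $L$-vector space of dimension $r\leq3$. Let $F$ be a cubic form on the $k$-vector space $U$ that satisfies the polynomial identity
\[F(\lambda u)=\Nm_{L/k}(\lambda)F(u)\qquad(\lambda\in L,\ u\in U).\]
If $F$ has a nontrivial zero over an extension of degree prime to $3$, then it has one over $k$.
\end{prop}
\begin{proof}
Take such an extension $E=k(\theta)$ of least degree $d$, and suppose that $d>1$. Let $f$ be the minimal polynomial of $\theta$ and let $u\in U\otimes_kE$ be a nontrivial zero. The algebra $L\otimes E$ is a field, so $(U\otimes E)/(L\otimes E)u$ has dimension $(r-1)d$ over $L$.

Put $e=\lfloor2d/3\rfloor$. Then $3e<2d$, because $3\nmid d$, and
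\[r(e+1)>2rd/3\geq(r-1)d.\]
Hence there is a nonzero $\phi\in U[t]$ of degree at most $e$ with $\phi(\theta)\in(L\otimes E)u$. We take one of least degree. The identity for $F$ gives $F(\phi(\theta))=0$, so $F(\phi)=fg$ in $k[t]$.

Since $F$ has no nontrivial zero over $k$, the degree of $F(\phi)$ is $3\deg\phi$. So $\deg g$ is prime to $3$ and less than $d$, and the same holds for some irreducible factor $h$ of $g$. By minimality $h$ does not divide $\phi$. Then $\phi\bmod h$ is a nontrivial zero over $k[t]/(h)$, contrary to the choice of $d$.
\end{proof}

For $b=2$ we interpolate by a section of a fibration over $\PP^1$, as is done for conic bundles in \cite{CTCoray79}.

\begin{proof}[Proof of Theorem~\ref{T:triple}]
Suppose that $k$ is large and that $X$ is pointless of index one. By Lemma~\ref{L:easy}(e) the three subspaces are conjugate and independent. Using \eqref{E:trace} we write $V=U\oplus k^b$, where $U$ has dimension $a+1$ over a cubic extension $L$. We abbreviate $\Nm_{L/k}$ to $\Nm$. Since $X$ is singular along $\PP(U_i)$, the form $F$ has degree at most $1$ in the coordinates of each summand of $U\otimes\kbar=U_1\oplus U_2\oplus U_3$.

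If $b=0$, then $F$ is trilinear and Proposition~\ref{P:trilinear} gives a rational point.

If $b=1$, then $\tilde F(u,\lambda)=\Nm(\lambda)F(\lambda^{-1}u,1)$ is a cubic form on $U\oplus L$ that satisfies the identity of Proposition~\ref{P:trilinear}, with $r=a+2\leq3$. It restricts to $F$ on $U\oplus k$. Hence it has a nontrivial zero $(u,\lambda)$ over $k$. If $\lambda=0$, then $F(u,0)=0$, and otherwise $F(\lambda^{-1}u,1)=0$.

It remains to treat $a=0$ and $b=2$, where $V=L\oplus k^2$. Let $E$ be an extension with $X(E)\neq\emptyset$, of least degree $d$ prime to $3$. Then $d\geq4$. The last two coordinates define a dominant rational map $X\dashrightarrow\PP^1$. By Lemma~\ref{L:dense} we can therefore choose a point $(\xi:\theta:1)\in X(E)$, with $\xi\in L\otimes E$, such that $\theta$ generates $E$. Its minimal polynomial $f$ stays irreducible over $L$.

Put $m=\lceil d/2\rceil-1$. Since $2m+3>d$, there are $A,B\in L[t]$, not both zero, with
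\[\deg A\leq m+1,\qquad\deg B\leq m,\qquad A(\theta)=\xi B(\theta).\]
As $m+1<d$, we have $B\neq0$ and $B(\theta)\neq0$. Let $\phi\colon\PP^1\to\PP^4$ be the morphism given by $t\mapsto(A/B:t:1)$. Its image is not contained in $X$, because $X$ is pointless. Since $F$ has degree at most $1$ in each conjugate of the first coordinate,
\[G(t)=\Nm(B)\,F(A/B,t,1)\]
is a nonzero polynomial over $k$ of degree at most $3m+3<2d$. It vanishes at $\theta$, so $f$ divides it exactly once.

Away from $\infty$ and the zeros of $\Nm(B)$, the divisor $\phi^*X$ is the divisor of $G$. It therefore contains the closed point $f=0$ with multiplicity $1$. Its total degree is divisible by $3$, so it contains another closed point $Q$ of degree prime to $3$. Now $Q$ is $\infty$, or is given by a factor of $G/f$, or is given by a factor $h$ of $\Nm(B)$. In the last case $h$ is irreducible over $L$ and so divides $B$. In all cases $\deg Q<d$. As $\phi(Q)\in X$, this contradicts the choice of $d$.
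\end{proof}

\section{Cubics with six singular points}\label{S:six}

\begin{proof}[Proof of Proposition~\ref{P:six}]
By Lemma~\ref{L:easy}(a), applied to the hyperplane section, we may assume that $k$ is large. The threefold $Y$ is geometrically integral. It is not a cone, since a cone with two singular points has a singular line. Let $E$ have degree prime to $3$, with $Y(E)\neq\emptyset$. By Lemma~\ref{L:dense} there is a point $P\in Y(E)$ such that $P$ and the six singular points are in general linear position.

There is a unique rational normal quartic $R$ through these seven points, and it is defined over $E$. It lies in $Y$, since otherwise $12=R\cdot Y\geq2\cdot6+1$. If $H$ is a hyperplane over $k$, then $R\cap H$ is a zero-cycle of degree $4$ on $(Y\cap H)_E$. Hence the cubic surface $Y\cap H$ has index one, and Theorem~\ref{T:AS} gives a rational point on it.
\end{proof}

\begin{cor}\label{C:six}
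If $X$ is as in Proposition~\ref{P:delta} and $\delta=6$, then $X$ does not have index one.
\end{cor}
\begin{proof}
We may assume that $k$ is large. Let $Y$ be a general threefold section over $k$. Its six singular points span $\PP^4$, by Lemma~\ref{L:surface}, so they satisfy a unique linear relation. The support of this relation is Galois-stable, so it has three or six elements. Three collinear singular points would make the line through them singular. Hence the six points are in general linear position. It follows that there is a dense open set $\sU$ of four-dimensional subspaces $\Lambda\subset\PP^n$ for which $\Sing(X\cap\Lambda)$ consists of six points in general linear position.

Suppose that $X(E)\neq\emptyset$, with $[E:k]$ prime to $3$. Then $X(E)$ is dense, and every $\Lambda$ meets $X$. So the tuples $(v_1,\ldots,v_5)\in(V\otimes E)^5$ whose span contains a point of $X(E)$ are Zariski dense. We choose such a tuple, and $w_1,\ldots,w_5\in V$, so that
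\[\Lambda_j=\PP\langle w_1,\ldots,w_j,v_{j+1},\ldots,v_5\rangle\]
lies in $\sU$ for $j=0,\ldots,5$. Consecutive spaces have a common hyperplane defined over $E$. By induction, Proposition~\ref{P:six} over $E$ shows that each $X\cap\Lambda_j$ has an $E$-point. The space $\Lambda_5$ is defined over $k$, so Proposition~\ref{P:six} over $k$ gives a point of $X(k)$, a contradiction.
\end{proof}

\section{Cubics with nine singular points}\label{S:nine}

\subsection{A normal form}
Over $\kbar$, the equation of a nine-nodal cubic threefold is due to Segre; see \cite{Dolgachev15,SB12}. We derive the version that we need.

\begin{lemma}\label{L:normalform}
Let $X$ be as in Proposition~\ref{P:delta}, with $\delta=9$. After replacing $k$ by a tower of quadratic extensions, there are cyclic cubic extensions $L_1,L_2$ and $c\in k^\times$ such that $X$ is the threefold \eqref{E:nine} or the fourfold $\Nm_{L_1/k}(x)=c\Nm_{L_2/k}(y)$.
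\end{lemma}
\begin{proof}
We first work over $\kbar$. Let $p$ be a general point of a component of $\Sigma$ and let $Y$ be a general threefold section through $p$. By Theorem~\ref{T:Segre} its singular points are nine nodes. Take coordinates with $p=(1:0:\cdots:0)$ and write $F=wq+g$, where $w$ is the first coordinate and $q,g$ are forms in the others. Then $Y$ corresponds to a general $\PP^3\subset\PP^{n-1}$. On this $\PP^3$ the quadric $q=0$ is smooth, and $g$ cuts out a curve $C$ of type $(3,3)$ on it. Projection from $p$ matches the other singular points of $Y$ with those of $C$, and nodes with nodes.

So $C$ has arithmetic genus $4$ and eight nodes, which forces at least five components. Six lines would have nine nodes. Hence $C$ consists of a conic and two lines from each ruling. By Bertini's theorem, the four lines extend to linear spaces of codimension $2$ in $\PP^{n-1}$ on which $q$ and $g$ vanish. It follows that $q$ has rank $4$. We can write $q=x_1x_2-y_1y_2$ in such a way that the four spaces form the reduced complete intersection $x_1x_2=y_1y_2=0$. Then $g$ lies in the ideal $(x_1x_2,y_1y_2)$, and so
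\[F=x_1x_2x_3-y_1y_2y_3\]
for linear forms $x_3,y_3$. Since $X$ is not a cone, the six forms span the dual of $V\otimes\kbar$. Thus $n\leq5$.

We claim that the six hyperplanes $x_i=0$, $y_j=0$ and their division into two triples are determined by $X$. If $n=5$, this holds because their product is the Hessian determinant of $F$, up to a scalar.

If $n=4$, there is a single relation $\sum a_ix_i=\sum b_jy_j$. All its coefficients are nonzero. For if $a_1=0$, say, then the point where only $x_1$ is nonzero is a singular point with tangent cone $x_2x_3=0$, which is not a node. Hence the nodes are the nine points $p_{ij}$ where only $x_i$ and $y_j$ are nonzero. The form $\sum u_ia_ix_i-\sum v_jb_jy_j$ vanishes at $p_{ij}$ exactly when $u_i=v_j$. A nonzero form therefore vanishes at six nodes exactly when five of the six numbers $u_i,v_j$ agree, that is, when it defines one of our six hyperplanes. Two of these hyperplanes share three nodes if they are in the same triple, and four otherwise. This proves the claim.

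So the Galois group permutes the hyperplanes through $S_3\wr C_2$, in which $A_3\times A_3$ is normal of index $8$. After a tower of quadratic extensions it acts through $A_3\times A_3$, and $X$ is still pointless. No hyperplane is fixed: if $x_1=0$ were, then $x_1=y_1=y_2=y_3=0$ would be a nonempty linear subspace of $X$ defined over $k$. So the two triples are orbits, with cyclic cubic fields of definition $L_1,L_2$. We rescale each triple of forms so that its members are conjugate. This embeds $V$ in $L_1\oplus L_2$ and turns the equation into $\Nm_{L_1/k}(x)=c\Nm_{L_2/k}(y)$. If $n=4$, the relation reads $\Tr_{L_1/k}(ax)=\Tr_{L_2/k}(by)$ with $a,b\neq0$, and we absorb $a,b$ into $x,y$.
\end{proof}

\begin{lemma}\label{L:fourfold}
Statement \textup{(CS)} holds for the fourfold $\Nm_{L_1/k}(x)=c\Nm_{L_2/k}(y)$.
\end{lemma}
\begin{proof}
Let $(x:y)$ be a point over an extension $E$ of degree $d$ prime to $3$. The algebras $L_i\otimes E$ are fields, so $x$ and $y$ are both invertible. Taking norms from $E$ to $k$ shows that $c^d$ lies in the group $\Nm_{L_1/k}(L_1^\times)\Nm_{L_2/k}(L_2^\times)$. This group contains $c^3$, and hence it contains $c$.
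\end{proof}

\subsection{The class of a point}\label{S:class}
Let $X$ be the threefold \eqref{E:nine}, and suppose that it has index one. If $c=1$, then $(1:1)\in X(k)$. If $L_1\simeq L_2$, then three linearly independent singular points $p_{ij}$ form a Galois orbit, and Theorem~\ref{T:triple} applies. So we assume from now on that $c\neq1$ and that $M=L_1\otimes L_2$ is a field.

Let $X^\circ\subset X$ be the open part where $x$ and $y$ are invertible. At a singular point of $X^\circ$, the Jacobian criterion gives $x_1=x_2=x_3$ and $y_1=y_2=y_3$ for the conjugate coordinates, and then $c=1$. Hence $X^\circ$ is smooth.

By Lemma~\ref{L:fourfold} the norm equation has a solution over $k$. Dividing $x$ and $y$ by this solution, we bring $X$ into the form
\[X\colon\quad F=\Nm_{L_1/k}(x)-\Nm_{L_2/k}(y)=0,\qquad\ell(x,y)=0,\]
where $\ell$ is a linear form over $k$. The points $(x:y)$ with $x,y$ invertible and $F=0$ form a torus $T$ that contains $X^\circ$. Consider the homomorphism
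\[\rho\colon R_{M/k}\GG_m\to T,\qquad z\mapsto(\Nm_{M/L_1}z:\Nm_{M/L_2}z).\]
Over $\kbar$ it sends a $3\times3$ array to its row and column products. It is therefore surjective, and hence smooth. For a field $K\supset k$ we put
\[A(K)=T(K)/\rho\big((M\otimes K)^\times\big).\]
We write this group additively, and we write $[P]$ for the class of $P\in T(K)$. Since $\rho(xy)=(x^3:y^3)$ for $(x:y)\in T(K)$, the group $A(K)$ is killed by $3$. An extension $K'/K$ induces a map $\res\colon A(K)\to A(K')$. If it is finite, then the norm induces a map $\cores\colon A(K')\to A(K)$, and $\cores\circ\res$ is multiplication by $[K':K]$.

We call $K$ \emph{admissible} if $M\otimes K$ is a field. In that case both norm forms are anisotropic over $K$, so $X(K)=X^\circ(K)$ and every $K$-point of $X$ has a class.

\begin{lemma}\label{L:cover}
Let $\alpha\in A(k)$. Suppose that $[P]=\res\alpha$ for some $P\in X(K)$, where $K/k$ is a union of finite extensions of degree prime to $3$. Then $X(k)\neq\emptyset$.
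\end{lemma}
\begin{proof}
Represent $\alpha$ by $(x_0:y_0)\in T(k)$ and define a cubic form on $M$ by
\[F_\alpha(z)=\ell(x_0\Nm_{M/L_1}z,\ y_0\Nm_{M/L_2}z).\]
By assumption it has a nontrivial zero over $K$. Let $L$ be one of the two cubic subfields of $M$ other than $L_1,L_2$. On $L$, both $\Nm_{M/L_1}$ and $\Nm_{M/L_2}$ restrict to $\Nm_{L/k}$, so $F_\alpha(\lambda z)=\Nm_{L/k}(\lambda)F_\alpha(z)$. As $[M:L]=3$, Proposition~\ref{P:trilinear} gives a zero $z\in M^\times$. Then $(x_0:y_0)\rho(z)\in X(k)$.
\end{proof}

To find a point whose class comes from $k$, we need relations between classes. Rational curves in the ambient space provide them.

\begin{lemma}\label{L:resultant}
Let $\phi\colon\PP^1\to\PP^4$ be a morphism over $K$ whose image is not contained in $X$ and meets $X$ only in $X^\circ$. If $\phi^*X=\sum n_QQ$, then
\[\sum n_Q\cores_{K(Q)/K}[\phi(Q)]=0\quad\text{in }A(K).\]
\end{lemma}
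\begin{proof}
Choose a coordinate $t$ such that $\phi(\infty)\notin X$, and let $e$ be the degree of $\phi$. Write $\phi=(x(t):y(t))$ with polynomials of degree at most $e$, and let $x_i(t),y_j(t)$ be their conjugates. Then $x_1x_2x_3-y_1y_2y_3=aG$, where $a\in K^\times$ and $G$ is monic of degree $3e$.

The sum in question is the class of $(\xi:\eta)$, where $\xi$ and $\eta$ are the products of the values of $x$ and $y$ at the roots of $G$. We take resultants with respect to the formal degrees $e$ and $3e$, and put $z_{ij}=\Res(x_i,y_j)$. Then
\[
\begin{aligned}
\xi_i&=\Res(G,x_i)=a^{-e}\Res(-y_1y_2y_3,x_i)=a^{-e}z_{i1}z_{i2}z_{i3},\\
\eta_j&=\Res(G,y_j)=a^{-e}\Res(x_1x_2x_3,y_j)=a^{-e}z_{1j}z_{2j}z_{3j}.
\end{aligned}
\]
The $z_{ij}$ are the conjugates of $z=\Res(x,y)\in M\otimes K$, and they are nonzero because the $\xi_i$ are. Hence $(\xi:\eta)=\rho(z)$.
\end{proof}

\subsection{Sums and norms of classes}
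In this subsection $k$ is large, and $K,K'$ are admissible algebraic extensions of $k$.

\begin{lemma}\label{L:move}
Let $K'/K$ be finite and let $P\in X(K')$. The points of $X(K')$ with class $[P]$ are Zariski dense in $R_{K'/K}(X_{K'})$.
\end{lemma}
\begin{proof}
Let $Z$ be the inverse image of $X^\circ_{K'}$ under the smooth morphism $z\mapsto P\rho(z)$. Then $R_{K'/K}Z$ is smooth over $R_{K'/K}(X^\circ_{K'})$, which is smooth and irreducible. The component through $z=1$ has a dense set of $K$-points and maps dominantly. The images of these points all have class $[P]$.
\end{proof}

\begin{lemma}\label{L:sum}
Let $O\in X(K)$. Then $\{[P]-[O]:P\in X(K)\}$ is a subgroup of $A(K)$.
\end{lemma}
\begin{proof}
Let $P,Q\in X(K)$. By Lemma~\ref{L:move} we may assume, without changing their classes, that they span a line not contained in $X$. Let $R$ be the third intersection point. Lemma~\ref{L:resultant} gives $[R]=-[P]-[Q]$. Since $3[O]=0$, our set is closed under $(\beta,\gamma)\mapsto-\beta-\gamma$. It contains $0$, so it is a subgroup.
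\end{proof}

The next lemma uses a twisted cubic tangent to $X$ at four points. Such curves occur as a special case in \cite[\S4]{AS26}. We show that one can be found by solving an equation of degree $4$.

\begin{lemma}\label{L:norm}
Suppose that the degree of every finite extension of $K$ is a power of $3$, and that $[K':K]=3$. For $P\in X(K')$ and $O\in X(K)$ there is a point $R\in X(K)$ with
\[[R]=\cores_{K'/K}[P]+[O].\]
\end{lemma}
\begin{proof}
Let $v_1,v_2,v_3$ be conjugate vectors representing the conjugates of $P$, and let $v_4$ be a vector over $K$ representing $O$. Put $a_{ij}=dF_{v_i}(v_j)$. By Lemma~\ref{L:move} we may assume that the four points are general, so that
\begin{enumerate}
\item the $v_i$ are linearly independent, and $a_{ij}\neq0$ for $i\neq j$;
\item no conic in $X$ passes through the first three points;
\item no twisted cubic in $X$ passes through all four.
\end{enumerate}
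For (2), note that a general plane meets $X$ in a smooth cubic curve. For (3), a general hyperplane meets $X$ in a smooth cubic surface. The twisted cubics on it form finitely many families of dimension $2$, so none passes through four general points.

Let $t_1,t_2,t_3$ be the conjugates of a generator of $K'/K$, and let $t_4=\tau$ be a variable. Let $B(\tau)$ be the $4\times4$ matrix with zero diagonal and entries
\[B_{ij}=\frac{a_{ij}}{t_i-t_j}\qquad(i\neq j).\]
Each nonzero term of its determinant contains exactly two entries that involve $\tau$. Hence
\[D(\tau)=\det B(\tau)\prod_{i=1}^3(\tau-t_i)^2\]
is a polynomial of degree at most $4$. It has coefficients in $K$, since the Galois group permutes the rows and columns of $B$ in the same way. It is nonzero, since $\det B$ has a double pole at $t_1$, to which only the permutation $(14)(23)$ contributes.

We can arrange that $\deg D=4$. Choose $b\in K$ with $D(b)\neq0$ and replace every $t_i$ by $1/(t_i-b)$. This multiplies $B_{ij}$ by $-(t_i-b)(t_j-b)$, so the new determinant vanishes to order exactly $2$ at infinity, as required.

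The irreducible factors of $D$ have degree $1$ or $3$, so $D$ has a root in $K$. We take $t_4$ to be this root. Then $B$ represents a singular $K$-linear endomorphism of $K'\oplus K$. So its kernel contains a nonzero vector $(c_1,\ldots,c_4)$ with $c_1,c_2,c_3$ conjugate and $c_4\in K$. We have $c_1c_2c_3\neq0$, since otherwise all three vanish and the first row gives $c_4=0$. Consider the morphism over $K$ defined by
\[\phi(t)=\sum_{j=1}^4\frac{c_jv_j}{t-t_j}.\]
If $c_i\neq0$, then $\phi(t_i)$ is the point represented by $v_i$, and
\[F\big((t-t_i)\phi(t)\big)\equiv c_i^2(t-t_i)\sum_{j\neq i}B_{ij}c_j=0\pmod{(t-t_i)^2}.\]

If $c_4=0$, then $\phi$ parametrizes a conic, and by (2) we have $\phi^*X=2(t_1)+2(t_2)+2(t_3)$. Lemma~\ref{L:resultant} gives $2\cores[P]=0$, so $\cores[P]=0$ and we take $R=O$.

If $c_4\neq0$, then $\phi$ parametrizes a twisted cubic. By (3) we have $\phi^*X=2\sum_{i=1}^4(t_i)+(t_5)$ for some $t_5\in\PP^1(K)$. With $R=\phi(t_5)$, Lemma~\ref{L:resultant} gives $2\cores[P]+2[O]+[R]=0$. This is the claim, because $A(K)$ is killed by $3$.
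\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Proposition~\ref{P:nine}]
We keep the assumptions of Section~\ref{S:class}. Let $d$ be the degree of a closed point of $X$, with $3\nmid d$. Its residue field is admissible, so it lies on $X^\circ$.

We first pass to a point whose splitting field is admissible. Let $W$ be the variety of unordered sets of $d$ distinct points on $X^\circ$. It is smooth and geometrically integral, and it has a $k$-point. By the Lang--Nishimura lemma \cite{Nishimura55}, it suffices to find a point of $X$ over $k(W)$. The field $\Omega=k(X^d)$ is Galois over $k(W)$ with group $S_d$, and it is admissible because $k$ is algebraically closed in it. The first projection is a point of $X$ over a subfield of $\Omega$ of degree $d$ over $k(W)$.

We now replace $k$ by $k(W)((s))$, as Lemma~\ref{L:easy}(a) allows. Thus we may assume that $k$ is large and that there is a point $P\in X(E)$, where $[E:k]=d$ and $E$ lies in an admissible finite Galois extension $\Omega$ of $k$.

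Let $k'$ be the fixed field of a Sylow $3$-subgroup of $\Gal(\kbar/k)$. It is a union of finite extensions of $k$ of degree prime to $3$, and each finite extension of $k'$ is a tower of cubic extensions. Since $\Gal(\kbar/\Omega)$ is a normal subgroup, $\Gal(\kbar/\Omega k')$ is a Sylow $3$-subgroup of it. So $\Omega k'$ is a union of extensions of $\Omega$ of degree prime to $3$. It follows that $\Omega k'$ is admissible, and so are all its subfields containing $k$.

Write $E\otimes k'=\prod E_i$, and let $P_i\in X(E_i)$ be the point induced by $P$. The fields $E_i$ embed in $\Omega k'$. Their degrees over $k'$ are powers of $3$ with sum $d$, so one of them equals $k'$. This gives a point $O\in X(k')$. For $k'\subset K\subset\Omega k'$ put
\[C(K)=\{[Q]-[O]:Q\in X(K)\}.\]
This is a subgroup of $A(K)$ by Lemma~\ref{L:sum}. If $K'/K$ is a cubic extension inside $\Omega k'$, then $\cores_{K'/K}[O]=3[O]=0$, so Lemma~\ref{L:norm} shows that $\cores$ maps $C(K')$ into $C(K)$. Going down a tower, we find that $\cores$ maps $C(E_i)$ into $C(k')$. Norms commute with base change, so
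\[\res_{k'/k}\cores_{E/k}[P]-d[O]=\sum_i\cores_{E_i/k'}\big([P_i]-[O]\big)\in C(k').\]
Put $\alpha=d\cores_{E/k}[P]\in A(k)$. We multiply by $d$ and use $d^2\equiv1\pmod3$ to obtain $\res\alpha-[O]\in C(k')$. Hence $X(k')$ contains a point of class $\res\alpha$, and Lemma~\ref{L:cover} gives $X(k)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:threefold} and~\ref{T:main}]
Suppose that $X$ is pointless of index one. By Proposition~\ref{P:delta} we have $\delta\in\{3,6,9\}$, and Corollary~\ref{C:six} excludes $\delta=6$.

Let $\delta=9$. Over a tower of quadratic extensions, $X$ remains pointless of index one. Lemma~\ref{L:normalform} then contradicts Proposition~\ref{P:nine} or Lemma~\ref{L:fourfold}.

Let $\delta=3$. If $\Sigma$ is geometrically irreducible, then $n\geq5$ and a general $\PP^5$ over $k$ meets $\Sigma$ in a curve as in Lemma~\ref{L:easy}(d). If $\Sigma$ is the union of a linear space and an irreducible quadric, then the linear space is defined over $k$. So $\Sigma$ consists of three linear spaces of dimension $n-4$. They are independent by Lemma~\ref{L:easy}(e), which gives $3(n-3)\leq n+1$. Hence $n=4$ or $n=5$, and Theorem~\ref{T:triple} applies with $(a,b)=(0,2)$ or $(1,0)$. This is again a contradiction.
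\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ufd}]
Since (CS) is known for $n\leq3$, Theorem~\ref{T:main} shows that a counterexample has $n\geq4$ and an affine cone that is regular in codimension at most $3$. By Grothendieck's theorem \cite[XI, Corollaire~3.14]{SGA2}, a local complete intersection with this property is factorial. So the local ring of the cone over $\kbar$ at its vertex is a unique factorization domain, and hence so is the graded ring.
\end{proof}

\end{document}
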